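# Vector bundles on Grassmannians restricted to subvarieties of small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a restriction theorem for stable bundles that does not require the subvariety to be a complete intersection. Let $Y$ be a smooth subvariety of $\mathbb P^n$ of dimension greater than $n/2$, or of $G(k,n)$, $1\le k\le n-2$, of codimension at most $n-2$. If $Y$ lies on no hypersurface of small degree, then a bundle $E$ on the ambient space is stable if and only if $E_{|Y}$ is, and the two bundles have the same sections. The degree bound is polynomial in the rank of $E$ and in a twist generating $E$ and $E^*$. Both facts follow from a Lefschetz theorem for function fields: rational maps of bounded height on $Y$ extend to the ambient space, with almost the same height.

&nbsp;

A stable vector bundle on a projective manifold remains stable on a general complete intersection of large degree. This is the theorem of Mehta and Ramanathan [16]; see also Flenner [9] for semistability. Bogomolov [6] and Langer [14] showed that every smooth hypersurface section of large degree will do. These theorems reach higher codimension through complete intersections, and so do the finer results of [5] on Hermitian symmetric spaces. As far as I know, there is no such theorem for arbitrary smooth subvarieties of codimension two or more.

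For the universal bundles of a Grassmannian, the problem was raised by Arrondo in [1]. He determined the smooth $(n-1)$-folds in $G(1,n)$ on which the rank-$(n-1)$ bundle splits or acquires new sections. He asked about stability in general, and about new sections (that is, isomorphic projections from a larger Grassmannian) in $G(k,n)$ for all $k$. The universal bundles are easily seen to be stable on $Y$ if they have no trivial quotient there and $\operatorname{Pic}Y$ is generated by the hyperplane class. Theorems of Barth–Larsen type give the second condition in some ranges (see [4], [2], [17]). This argument does not apply to other bundles. Nor does it apply to $m$-folds in $\mathbb P^{2m-1}$, whose Picard group may be larger.

Here we treat all vector bundles at once. Let $t(Y)$ be the least degree of a hypersurface of the ambient space containing $Y$. Let $E$ have rank $e$, with $E(a)$ and $E^*(a)$ globally generated. For $Y$ as in the abstract, we show (see Theorem 4.1) that
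$$t(Y)\ge (2ea)^C$$
implies that restriction to $Y$ preserves both the sections and the stability of $E$. The constant $C$ depends only on the ambient space. The proof allows $Y$ to have singularities in high codimension. Under a numerical condition on the class of $Y$, it covers subvarieties of more than half the dimension in any rational homogeneous variety of Picard number one.

The main step is Theorem 3.1, which extends rational maps from $Y$. Theorems of Hironaka–Matsumura [12] and Faltings [8] extend rational functions given on a whole formal neighbourhood of $Y$, and Halic [11] used formal neighbourhoods to test the splitting of bundles. Our functions are given only on $Y$, and a bound on their poles takes the place of the neighbourhood.

Section 1 contains examples showing that the bound on $t(Y)$ is needed, and that the dimension hypothesis for $\mathbb P^n$ and $G(1,n)$ can be weakened by at most one. In section 2 we prove that functions of bounded height on $Y$ satisfy equations of bounded degree, and that $Y$ is almost transversal to every reduced hypersurface of bounded degree. The idea of comparing the self-intersection formula with the conormal sections given by equations of $Y$ goes back to Ellingsrud and Peskine [7]. We combine it with Walsh's converse to Bézout's inequality [18]. Section 3 proves the extension theorem by differentiating an algebraic function along vector fields, and section 4 applies it to bundles.

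I have not been able to treat subvarieties of exactly half the dimension, which include the congruences of [1]. The last remark indicates where the argument stops.

## 1. Preliminaries and examples

*Notation.* We work over $\mathbb C$. The ambient space $X$ is a rational homogeneous variety of Picard number one and dimension $N$, embedded in $\mathbb P^M$ by the ample generator $H$. The main case is the Grassmannian $G(k,n)$ of $k$-planes in $\mathbb P^n$. Its globally generated universal bundles of ranks $k+1$ and $n-k$ are denoted by $\mathcal Q$ and $\mathcal S$.

A *form* of degree $a$ is a section of $\mathcal O_X(a)$. We use the following standard facts. The variety $X$ is simply connected. The ring of forms is factorial, Cohen–Macaulay and generated in degree one. The Lie algebra $\mathfrak g$ of the semisimple group acting on $X$ spans $T_X$, and acts by derivations on the local sections of the $\mathcal O_X(a)$. The letter $C$ stands for positive constants depending only on $X$.

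Let $Y\subset X$ be an integral subvariety of dimension $m$, codimension $c\ge1$ and degree $d$. We write $t=t(Y)$ for the least degree of a nonzero form vanishing on $Y$. We call $Y$ *admissible* if $m>c$ and its singular locus is empty or has codimension at least $c+2$ in $Y$. In particular, a smooth subvariety is admissible exactly when $2m>N$.

Let $Y$ be admissible, with smooth locus $Y^\circ$. The normal bundle $\mathcal N$ of $Y^\circ$ is globally generated. A general linear section $Y_0$ of $Y$ of dimension $c+1$ is a smooth projective variety contained in $Y^\circ$. *Intersection numbers of classes on $Y^\circ$ are always computed on $Y_0$*, chosen general with respect to the data at hand. The *slope* of a divisor $D$ on $Y$, or on a blow-up of $Y_0$, is
$$\operatorname{sl}(D)=\deg D/d=D\cdot H^c/d.$$
Stability on $Y$ means slope stability on $Y^\circ$. The *height* $h(\varphi)$ of a rational map $\varphi:Y\dashrightarrow\mathbb P^r$ is the slope of the linear system without fixed components that defines it. Thus the height of a rational function is the slope of its polar divisor.

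We write $R\preceq\beta H$ if $\beta H-R$ is $\mathbb Q$-linearly equivalent on $Y$ to an effective $\mathbb Q$-divisor. For every divisor $R$ on $Y$, the self-intersection formula [10] gives
$$c_c(\mathcal N)\cdot R=[Y]\cdot[R]\cdot H^{m-c-1},$$
where the right side is computed in $X$.

**Definition.** Let $0<\varepsilon\le1$. A subvariety $Y$ is *$\varepsilon$-positive* if it is admissible and
$$c_c(\mathcal N)\cdot R\ge\varepsilon(\deg R)^2$$
for every effective $\mathbb Q$-divisor $R\preceq H$. Taking $R=H$ gives
$$c_c(\mathcal N)\cdot H\ge\varepsilon d^2.\tag{1}$$

In the cases of most interest, the inequality is automatic.

**Proposition 1.1.** *Let $Y\subset X$ be admissible.*

*a) If $[Y]-\varepsilon dH^c$ is an effective class or zero, then $Y$ is $\varepsilon$-positive. This holds with $\varepsilon=1/\deg X$ when $[Y]$ is proportional to $H^c$, hence always when $X$ is a projective space or a quadric.*

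*b) If $X=G(k,n)$, $1\le k\le n-2$ and $c\le n-2$, then $Y$ is $\varepsilon$-positive for some $\varepsilon$ depending only on $n$.*

*Proof.* Effective classes on $X$ have nonnegative products. So in a) we have $c_c(\mathcal N)\cdot R\ge\varepsilon d\deg R$, and $d\ge\deg R$.

For b), write $[Y]=\sum a_\lambda\sigma_\lambda$ and $[R]=\sum b_\mu\sigma_\mu$ in the Schubert basis, with $|\lambda|=c$ and $|\mu|=c+1$. Since $R\preceq H$, Pieri's formula gives $b_\mu\le\sum_{\lambda\subset\mu}a_\lambda$. Hence there are $\lambda\subset\mu$ with $a_\lambda,b_\mu\ge C^{-1}\deg R$. It suffices to prove that $\sigma_\lambda\sigma_\mu\ne0$.

If this product vanishes, then $\lambda$ contains an $i\times a$ rectangle and $\mu$ contains an $i'\times a'$ rectangle, with $i+i'=k+2$ and $a+a'=n-k+1$ (see [10], 14.7). The four sides add up to $n+3$, and $\mu$ contains both rectangles.

Suppose one rectangle contains the other. Its sides $I,A$ are at least $2$, so its area is at least $2I+2A-4$. This number is $n-1$ if the rectangles are equal, and at least $n$ otherwise. Thus $|\lambda|\ge n-1$ or $|\mu|\ge n$.

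Suppose neither contains the other. Then the first row and column of their union, the last row of the taller one and the last column of the wider one together have $i+i'+a+a'-3=n$ cells. Thus $|\mu|\ge n$. Each case contradicts $c\le n-2$. ∎

**Example 1.2.** Let $T\subset\mathbb P^{2c+1}$ be any smooth $(c+1)$-fold, for instance a determinantal one, and suppose $N\ge2c+1$. Take the cone over $T$ in $\mathbb P^N$, and let $Y$ be its inverse image under a map $X\to\mathbb P^N$ given by general forms of degree $\nu$. By the Bertini theorems $Y$ is admissible, and its class is proportional to $H^c$. Moreover $t(Y)\ge\nu$, because the ring of forms is free over the coordinate ring of $\mathbb P^N$. So large values of $t$ are not confined to complete intersections.

**Example 1.3.** If $Y\subset G(1,n)$ is contained in $G(1,n-1)$, then $\mathcal S_{|Y}$ has a trivial summand ([1], Example 1.3). For $n\ge5$, smooth hypersurface sections of $G(1,n-1)$ satisfy Proposition 1.1 b) and have unbounded degree. So a lower bound on $d$ cannot replace our lower bound on $t$.

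**Example 1.4.** Let $X=G(k,n)$ with $0\le k\le n-2$, and fix $c$ with $\max(2,k+1)\le c<N$. Let $F$ be the variety of pairs consisting of a $k$-plane and a hyperplane containing it. It is a bundle over $X$ with fibres of dimension $f=n-k-1$. The hyperplane class $L$ of the dual projective space is a quotient of the pull-back of $\mathcal S$ to $F$.

Let $\tilde Y\subset F$ be a general complete intersection of $c+f$ divisors in $|\nu(H+bL)|$, and let $Y$ be its image in $X$. The subschemes of length two in the fibres of $F\to X$ form a family of dimension $N+2f$. Each imposes $2(c+f)$ conditions on $\tilde Y$. Hence $\tilde Y\to X$ is an embedding outside a set of dimension at most $N-2c=m-c$. The Koszul complex and Kodaira vanishing give $t(Y)\ge\nu$. Finally, since $L^{n+1}=0$ and $c+f\ge n$, the slope of $L$ on $Y$ is
$$\frac{L\cdot H^{m-1}(H+bL)^{c+f}}{H^m(H+bL)^{c+f}}=O(1/b).$$
So $\mathcal S_{|Y}$ is unstable for large $b$.

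In $\mathbb P^n$ and in $G(1,n)$, this gives smooth counterexamples, with $t$ arbitrarily large, in every positive dimension below half. Above half it gives counterexamples whose singular locus has codimension at least $c$, whereas admissibility requires $c+2$.

## 2. Equations and tangencies

We use the following theorem of Walsh ([18], Theorem 1.3), which refines a result of Chardin and Philippon.

*An irreducible variety $V\subset\mathbb C^M$ of codimension $p$ is a component of the zero set of $p$ polynomials, the product of whose degrees is at most $C_M\deg V$.*

We need the equations to be transversal. This can be arranged by taking Jacobians, much as in Kohn's algorithm [13].

**Lemma 2.1.** *After increasing $C_M$, the $p$ polynomials can be chosen with linearly independent differentials at a general point of $V$.*

*Proof.* Let $g_1,\dots,g_p$ be given by the theorem, with degrees $\delta_1\le\dots\le\delta_p$. Let $(\mathcal O,\mathfrak m)$ be the local ring of $\mathbb C^M$ along $V$. By Bézout's inequality, the length $l$ of $\mathcal O/(g_1,\dots,g_p)$ is at most $C_M$. Also $\mathfrak m^l\subset(g_1,\dots,g_p)$.

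We construct inductively polynomials $f_1,\dots,f_p\in\mathfrak m$, independent modulo $\mathfrak m^2$, with $\deg f_j/\delta_j$ bounded in terms of $M$. Suppose $f_1,\dots,f_{j-1}$ are given. Let $\bar{\mathcal O}=\mathcal O/(f_1,\dots,f_{j-1})$, a regular local ring of dimension $p-j+1$.

Some $g_i$ with $i\le j$ has order at most $l$ in $\bar{\mathcal O}$. Otherwise
$$\bar{\mathfrak m}^l\subset\bar{\mathfrak m}^{l+1}+(g_{j+1},\dots,g_p),$$
and by Nakayama's lemma $p-j$ elements would generate an $\bar{\mathfrak m}$-primary ideal.

For each set $I$ of $j$ coordinates, consider the derivation
$$g\longmapsto\det\frac{\partial(f_1,\dots,f_{j-1},g)}{\partial x_I}.$$
Near a general point of $V$, these derivations span the tangent bundle of the manifold $f_1=\dots=f_{j-1}=0$. So if $g$ has finite positive order in $\bar{\mathcal O}$, one of them lowers its order by exactly one. Each raises the degree by at most $\sum_{i<j}\deg f_i$. Applying fewer than $l$ of them to $g_i$, we obtain a polynomial $f_j$ of order one and of the required degree. ∎

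From now on, $Y$ is admissible. On a smooth blow-up of $Y_0$, the product of a Chern class of a globally generated bundle with nef divisors is nonnegative on pseudoeffective divisors. We also use Siu's inequality ([15], Theorem 2.2.15): if $D$ is nef, then $(c+1)\operatorname{sl}(D)H-D$ is pseudoeffective. Replacing one factor at a time, we get for nef divisors $D_1,\dots,D_j$
$$0\le D_1\cdots D_j\cdot H^{c+1-j}\le Cd\prod_i\operatorname{sl}(D_i).\tag{2}$$

**Lemma 2.2.** *Let $\alpha_i\in H^0(Y^\circ,\mathcal N^*(D_i))$, $i=1,\dots,c$, be independent at a general point. Suppose $\operatorname{sl}(D_i)\le\tau_i$, where $\tau_1\le\dots\le\tau_c$. Then for $0\le j\le c$,*
$$c_j(\mathcal N)\cdot H^{c+1-j}\le Cd\,\tau_{c-j+1}\cdots\tau_c.$$

*Proof.* On $Y_0$, consider the image of $\mathcal N\to\bigoplus_{l\le i}\mathcal O(D_l)$. On a suitable smooth blow-up, these images give a chain of quotient bundles
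$$\mathcal N=\mathcal N_c\to\dots\to\mathcal N_1\to\mathcal N_0=0,$$
with $\mathcal N_i$ of rank $i$. The divisor $A_i=c_1(\mathcal N_i)$ is nef, and $D_1+\dots+D_i-A_i$ is effective. So $\operatorname{sl}(A_i)\le i\tau_i$. Now expand $c(\mathcal N)=\prod_i(1+A_i-A_{i-1})$ and apply (2) to each term. ∎

**Corollary 2.3.** *For $0\le j\le c$ we have $c_{c-j}(\mathcal N)\cdot H^{j+1}\le Cd^2/t^j$.*

*Proof.* Apply Lemma 2.1 to $Y$ in an affine chart of $\mathbb P^M$. Among the resulting equations, choose $c$ whose differentials are independent in $\mathcal N^*$. None of them vanishes on $X$, so their degrees $\tau_i$ are at least $t$. Also $\prod\tau_i\le Cd$. Apply Lemma 2.2 to their differentials. ∎

Applied to the graph of a function, the same argument shows that the function is algebraic of bounded degree.

**Proposition 2.4.** *Let $Y$ be $\varepsilon$-positive, and let $u$ be a rational function on $Y$ of height at most $h$, with $h\ge1$. Then $g(u)=0$ on $Y$ for some nonzero polynomial*
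$$g=g_0+g_1T+\dots+g_rT^r,$$
*whose coefficients are forms of a common degree $a$, with $r,a\le Ch^{c+1}/\varepsilon$.*

*Proof.* Let $V\subset\mathbb C^M\times\mathbb C$ be the closure of the graph of $u$ over an affine chart. Take a resolution of $Y$ on which $u$ is a morphism to $\mathbb P^1$, with fibre class $\Phi$. Then
$$\deg V\le(H+\Phi)^m\le(1+mh)d.$$

By Lemma 2.1 there are polynomials $p_0(x,T),\dots,p_c(x,T)$ vanishing on $V$ whose differentials form a basis of the conormal space of $V$ in $X\times\mathbb C$ at a general point. Their degrees $s_0\le\dots\le s_c$ satisfy $\prod s_i\le Chd$.

Since $V\to Y$ is birational, some $\partial_Tp_i$ is nonzero on $V$. Let $b$ be the first such index. Define
$$\alpha_i=dp_i\quad(i<b),\qquad \alpha_i=\partial_Tp_b\,dp_i-\partial_Tp_i\,dp_b\quad(i>b).$$
Along $V$, these $c$ differentials are independent and do not involve $dT$. Substituting $T=u$, we obtain independent rational sections of $\mathcal N^*$.

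The coefficients of $\alpha_i$ with respect to the $dx_l$ are polynomials in $x$ and $u$ of degree at most $2s_i$. Each $dx_l$ has at most a double pole on the hyperplane at infinity. So the poles of $\alpha_i$ have slope at most $2s_i+2+2s_ih\le6hs_i$. By (1) and Lemma 2.2,
$$\varepsilon d^2\le Cdh^c\prod_{i\ne b}s_i\le Ch^{c+1}d^2/s_b.$$
We take for $g$ the homogenization of $p_b$ in $x$. It is nonzero on $X\times\mathbb C$ because $\partial_Tp_b\ne0$ on $V$. ∎

We turn to tangencies. Let $\omega\in H^0(X,\Omega_X(\beta))$ have nonzero restriction $\omega_{|Y}$ in $\Omega_X(\beta)_{|Y}$, and let $\bar\omega$ be its image in $\Omega_{Y^\circ}(\beta)$. We say that $\omega$ is *tangent to $Y$ along* a prime divisor $P\subset Y$ if
$$\operatorname{ord}_P\bar\omega>\operatorname{ord}_P\omega_{|Y}.$$

**Lemma 2.5.** *Let $Y$ be $\varepsilon$-positive and let $R\preceq\beta H$ be effective. If $\omega$ is tangent to $Y$ along every component of $R$, then*
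$$\operatorname{sl}(R)^2\le C\beta^3/(\varepsilon t).$$

No relation is required between the multiplicities of $R$ and the orders of tangency.

*Proof.* As $\operatorname{sl}(R)\le\beta$, we may assume $\beta\le t$. Choose a smooth blow-up $\pi:Y'\to Y_0$ on which the image of $\omega:\pi^*T_X\to\pi^*\mathcal O(\beta)$ is a line bundle $A$. Then $A$ is globally generated, and $\beta H-A$ is effective.

Let $R'$ be the strict transform of $R_{|Y_0}$, and let $P'$ be a component of $R'$. By hypothesis, the surjection $\pi^*T_X\to A$ kills $\pi^*T_Y$ at a general point of $P'$, hence on all of $P'$. So $A_{|P'}$ is a quotient of $\mathcal N_{|P'}$, and $c_c(\mathcal N^*\otimes A)\cdot P'=0$. Summing over the components with their multiplicities gives
$$c_c(\mathcal N)\cdot R=\sum_{j=1}^c(-1)^{j-1}A^j\,c_{c-j}(\mathcal N)\cdot R'.$$
Both $\beta H-R'$ and $\beta H-A$ are pseudoeffective. Hence, by Corollary 2.3,
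$$0\le A^j\,c_{c-j}(\mathcal N)\cdot R'\le\beta^{j+1}c_{c-j}(\mathcal N)\cdot H^{j+1}\le C\beta^{j+1}d^2/t^j.$$
Therefore $c_c(\mathcal N)\cdot R\le C\beta^2d^2/t$. On the other hand, $\varepsilon$-positivity applied to $R/\beta$ gives $c_c(\mathcal N)\cdot R\ge\varepsilon(\deg R)^2/\beta$. ∎

**Proposition 2.6.** *Let $Y$ be $\varepsilon$-positive, let $\beta\ge1$, and let $R\preceq\beta H$ be effective. Then*
$$\operatorname{sl}(R)\le(2\beta)^C/\sqrt{\varepsilon t}$$
*in each of the following cases.*

*a) The support of $R$ lies in a closed set $\Sigma\subset X$ of codimension at least two, defined by forms of degree at most $\beta$.*

*b) There is a squarefree form $B$ of degree $\beta$, nonzero on $Y$, that vanishes to order at least two on $Y$ along each component of $R$.*

*Proof.* We prove a) by induction on $\dim\Sigma$, the empty case being trivial. The sum $\beta'$ of the degrees of the components of $\Sigma$ is at most $\beta^N\deg X$. We may assume $t>\beta'$, since otherwise the bound follows from $\operatorname{sl}(R)\le\beta$.

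Each component of $\Sigma$ lies on a general hypersurface cone of the same degree in $\mathbb P^M$. Multiply the equations of these cones, and make two general choices. We get forms $F_1,F_2$ of degree $\beta'$ that vanish on $\Sigma$ and satisfy $dF_1\wedge dF_2\ne0$ on $T_X$ at a general point of each component. So
$$\Sigma'=\{x\in\Sigma: dF_1\wedge dF_2=0\}$$
has smaller dimension than $\Sigma$. It is cut out in $\Sigma$ by the forms $\xi F_1\cdot\xi'F_2-\xi'F_1\cdot\xi F_2$, with $\xi,\xi'\in\mathfrak g$, which have degree $2\beta'$. The induction hypothesis bounds the part of $R$ supported in $\Sigma'$.

Let $P$ be another component of $R$, and put $\omega=F_1dF_2-F_2dF_1$. Say that on $Y$
$$1\le l=\operatorname{ord}_PF_1\le\operatorname{ord}_PF_2.$$
Since $dF_1$ and $dF_2$ are independent at a general point of $P$, we have $\operatorname{ord}_P\omega_{|Y}=l$. But $\bar\omega=F_1^2\,d(F_2/F_1)$ has order at least $2l$. So $\omega$ is tangent to $Y$ along $P$, and Lemma 2.5 bounds the remaining part of $R$. There are at most $N$ steps, each replacing $\beta$ by at most $C\beta^N$. This proves a).

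For b), the singular locus of $\{B=0\}$ has codimension at least two in $X$, and is defined by $B$ and the forms $\xi B$. Part a) bounds the part of $R$ supported in it. Along the other components, the form $\ell\,dB-\beta B\,d\ell$ is tangent to $Y$ for a general linear form $\ell$. We conclude by Lemma 2.5. ∎

## 3. Extension of rational maps

**Theorem 3.1.** *There is a constant $C$, depending only on $X$, with the following property. Let $Y\subset X$ be $\varepsilon$-positive, let $h\ge1$ and $0<\eta\le1$, and assume*
$$t(Y)\ge\left(\frac{2h}{\varepsilon\eta}\right)^C.$$
*Then every rational map $\varphi:Y\dashrightarrow\mathbb P^r$ of height at most $h$ is the restriction of a rational map on $X$ given by forms without common factor, of a degree $q$ satisfying*
$$h(\varphi)\le q\le h(\varphi)+\eta.$$

*Proof.* Call a number *bounded* if it is at most $(2h/\varepsilon\eta)^{C'}$ for some $C'$ depending only on $X$. We may assume that $t$ exceeds any one of the finitely many bounded numbers that occur below. In particular, each form of bounded degree that we meet is zero if it vanishes on $Y$.

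We start with a single nonconstant function $u$. Take the equation $g(u)=0$ of Proposition 2.4, and replace $g$ by an irreducible factor vanishing at $u$. Its degree $\rho$ in $T$ and the degree $a$ of its coefficients are bounded, and $\rho\ge1$. The point is to show that $\rho=1$. Assume $\rho\ge2$.

*Step 1: the covering.* Let $f:Z\to X$ be the normalization of $X$ in the field obtained by adjoining a root $U$ of $g$. Then $w=g_\rho U$ satisfies a monic equation, so it is a regular section of $f^*\mathcal O(a)$. The discriminant $\Delta$ of that equation is a nonzero form of bounded degree. Let $B$ be its squarefree part, of degree $\beta$.

Neither $g_\rho$ nor $\Delta$ vanishes on $Y$, so $u$ defines a rational section $s$ of $f$ over $Y$. It is a morphism on $Y^\circ$, because $f$ is finite.

The map $f$ is étale outside $\{B=0\}$. Near a smooth point of that hypersurface, with local equation $z$, it is analytically a disjoint union of coverings $z=\zeta^e$. Since $X$ is simply connected and $\rho\ge2$, purity of the branch locus gives a component $\Gamma$ of $\{B=0\}$ over which some sheet has $e\ge2$.

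*Step 2: derivatives of $w$ have high poles on $Z$.* Choose $\xi\in\mathfrak g$ transversal to $\Gamma$ at a general point. Near that point, take coordinates $(z,z')$ with $\Gamma=\{z=0\}$ and $\xi=\partial/\partial z$, and a frame of $\mathcal O(1)$ annihilated by $\xi$. On the ramified sheet,
$$w=\sum_{i\ge0}b_i(z')\,z^{i/e}.$$
The conjugates of this series are distinct, so some nonintegral exponent occurs. Let $\gamma$ be the least one. It is the order of the difference of two conjugates, whence $\gamma\le\operatorname{ord}_\Gamma\Delta\le\deg\Delta$. For every $j$, the rational section $\xi^jw$ of $f^*\mathcal O(a)$ has a nonzero term in $z^{\gamma-j}$. Thus on this sheet
$$\operatorname{ord}_z(\xi^jw)\le\deg\Delta-j.\tag{3}$$

On the other hand, over any smooth point of $\{B=0\}$, each application of $\xi$ lowers the order in $z$ by at most one. Since $Z$ is normal, $w_j=B^j\xi^jw$ is a regular section of $f^*\mathcal O(a+j\beta)$.

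*Step 3: they have few poles on $Y$.* Consider the rational section
$$\sigma_j=s^*(\xi^jw)=s^*w_j/B^j$$
of $\mathcal O_Y(a)$. Let $P$ be a component of $B_{|Y}$ of multiplicity one, and let $y\in P$ be general. Then $\{B=0\}$ is smooth at $y$, and its equation $z$ restricts to a local coordinate on $Y$. The relation $z=(s^*\zeta)^e$ forces $e=1$ on the sheet through $s(y)$. So $f$ is étale at $s(y)$, and $\sigma_j$ has no pole along $P$.

Hence the polar divisor of $\sigma_j$ is at most $jR$, where $R$ is the sum of the multiple components of $B_{|Y}$, taken with their multiplicities.

Let $K$ be an integer bound given by Proposition 2.4 for height $a+1$, and fix
$$j=K+\deg\Delta+1.$$
This number is bounded. By Proposition 2.6 b), we may therefore assume $j\operatorname{sl}(R)\le1$. For a general linear form $\ell$, the function $v=\sigma_j/\ell^a$ then has height at most $a+1$. So $g'(v)=0$ on $Y$, where $g'=\sum_{i\le\rho'}g'_iT^i$ has $g'_{\rho'}\ne0$, and both $\rho'$ and the degree of the $g'_i$ are at most $K$.

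*Step 4: the contradiction.* The expression
$$\Theta=\sum_i g'_i\,w_j^{\,i}\,(B^j\ell^a)^{\rho'-i}$$
is a regular section of $f^*\mathcal O(b)$, with $b$ bounded, and it vanishes on $s(Y^\circ)$. Its norm is a form of degree $\rho b$ vanishing on $Y$, so it is zero. Hence $\Theta=0$. This means that the function $V=\xi^jw/\ell^a$ satisfies $g'(V)=0$ on all of $Z$.

It follows that $g'_{\rho'}V$ is integral over $X$, and so
$$\operatorname{ord}_zV\ge-\operatorname{ord}_\Gamma g'_{\rho'}\ge-K.$$
This contradicts (3) and the choice of $j$. Therefore $\rho=1$.

*Step 5: the degree.* We now have $u=F_1/F_0$ on $Y$, with $F_0,F_1$ coprime forms of bounded degree $q$. Let $D$ be the greatest common divisor of their divisors on $Y$. Then $h(u)=q-\operatorname{sl}(D)$. Also $D\preceq qH$, and $D$ is supported in $\{F_0=F_1=0\}$, which has codimension two. Proposition 2.6 a) gives $\operatorname{sl}(D)\le\eta$. This proves the theorem for functions.

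A map $\varphi$ is given by a finite-dimensional space $\mathcal U$ of functions containing $1$. We may arrange that all its members have height at most $h(\varphi)$, with equality for the general member. Each member has an extension of degree at most $h+1$. The extensions are unique and depend linearly on the member, because $t>3(h+1)$.

Let $F_0$ be the denominator of a general extension, and $q$ its degree. It is the least common denominator of all the extensions, and $h(\varphi)\le q\le h(\varphi)+\eta$. Multiplying the extensions by $F_0$ gives the required forms. ∎

**Corollary 3.2.** *Under the hypotheses of Theorem 3.1, the following hold.*

*a) A linear system on $Y$ without fixed components and of slope at most $h$ has slope within $\eta$ of an integer. Every pencil on $Y$ has degree at least $(1-\eta)d$.*

*b) Let $F$ be a globally generated bundle on $Y^\circ$ with $\operatorname{sl}(\det F)\le h$. Then $F$ is the restriction of a torsion-free sheaf on $X$, outside a proper closed subset of $Y$ whose divisorial part has degree at most $\eta d$.*

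*Proof.* Part a) is immediate, since a nonconstant map has $q\ge1$. For b), extend the map from $Y$ to a Grassmannian defined by generating sections of $F$. The Plücker relations give forms of degree $2q<t$ vanishing on $Y$. So the extension also maps to the Grassmannian, and defines the sheaf. Its base locus meets $Y$ in a set whose divisorial part has degree at most $(q-h(\varphi))d$. ∎

## 4. Restriction of vector bundles

**Theorem 4.1.** *There is a constant $C$, depending only on $X$, with the following property. Let $E$ be a vector bundle of rank $e$ on $X$ such that $E(a)$ and $E^*(a)$ are globally generated, with $a\ge1$. Let $Y\subset X$ be $\varepsilon$-positive, with*
$$t(Y)\ge(2ea/\varepsilon)^C.$$
*Then:*

*a) The restriction $H^0(X,E)\to H^0(Y,E_{|Y})$ is an isomorphism.*

*b) $E$ is stable if and only if $E_{|Y}$ is stable.*

*In particular, after increasing $C$, both statements hold whenever $t(Y)\ge(2ea)^C$ and $Y$ is a smooth subvariety of $\mathbb P^n$ of dimension greater than $n/2$, or a smooth subvariety of $G(k,n)$, $1\le k\le n-2$, of codimension at most $n-2$.*

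*Proof.* We use Theorem 3.1 with $h=2ea$ and $\eta=1/(2e)$, and we assume $t>10ea$.

First we observe that the kernel of an evaluation map is generically spanned in low degree. Let $G$ be $E(a)$ or $E^*(a)$, and put $W=H^0(X,G)$. Then $\det G=\mathcal O(D)$ with $0\le D\le2ea$. Choose $s_1,\dots,s_e\in W$ generically independent, and let $\delta$ be their determinant. By Cramer's rule, every $s\in W$ satisfies a relation
$$\delta s-\sum_iA_is_i=0,\tag{4}$$
where $\delta$ and the $A_i$ are forms of degree $D$. These relations span the kernel of $W\otimes\mathcal O_X\to G$ at the generic point of $X$.

We prove a). If a section of $E$ vanishes on $Y$, its pairings with the sections of $E^*(a)$ are forms of degree $a$ vanishing on $Y$. So the section is zero, and restriction is injective.

Next let $\sigma\in H^0(Y,\mathcal O(a))$. The map $(\sigma:x_0^a:\dots:x_M^a)$ has height $a$, so it extends as $(F:F_0:\dots:F_M)$, with forms of degree $a$. The identities $F_ix_j^a=F_jx_i^a$ hold on $Y$, hence on $X$. After rescaling, $F_i=x_i^a$ for all $i$, and then $\sigma=F_{|Y}$.

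Now take $G=E^*(a)$. A section of $E_{|Y}$ defines a linear map
$$W\to H^0(Y,\mathcal O(a))=H^0(X,\mathcal O(a)).$$
This map sends each relation (4) to a form of degree $D+a$ vanishing on $Y$, that is, to zero. So $W\otimes\mathcal O_X\to\mathcal O(a)$ factors through $E^*(a)$. This gives the required section of $E$.

For b), take $G=E(a)$, of slope $D/e$. Assume that $G$ is stable and $G_{|Y}$ is not. Then $G_{|Y^\circ}$ has a torsion-free quotient $F$ of rank $\rho$, with $0<\rho<e$ and
$$\operatorname{sl}(\det F)\le\rho D/e.$$
The space $\bigwedge^\rho W$ generates $\det F$ in codimension one, so it defines a rational map of height $\operatorname{sl}(\det F)\le h$. Theorem 3.1 extends this map to a linear map
$$\Psi:\textstyle\bigwedge^\rho W\to H^0(X,\mathcal O(q))$$
whose image has no common factor, with
$$q\le\frac{\rho D}{e}+\frac1{2e}.\tag{5}$$

On $Y$, the covector $\Psi$ satisfies the Plücker relations and is annihilated by contraction with the relations (4). These conditions are given by forms of degrees $2q$ and $q+D$, both less than $t$. So they hold on $X$. Hence $\Psi$ defines a torsion-free quotient of $G$ of rank $\rho$. Its determinant is $\mathcal O(q)$, because the forms have no common factor. Stability of $G$ gives $q>\rho D/e$, and so $q\ge\rho D/e+1/e$. This contradicts (5).

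Conversely, suppose $G$ has a torsion-free quotient of rank $\rho$, $0<\rho<e$, with determinant $\mathcal O(q)$ and $q\le\rho D/e$. Its Plücker coordinates are forms of degree $q<t$, so they do not all vanish on $Y$. They define a quotient of $G_{|Y^\circ}$ of rank $\rho$ whose determinant has slope at most $q$. So $G_{|Y}$ is not stable.

The last assertion follows from Proposition 1.1. In the Grassmannian case, $m>c$ holds because $N\ge2(n-1)$. ∎

We finish with the questions of [1] on splitting, projection and stability.

**Corollary 4.2.** *Let $Y\subset X$ be $\varepsilon$-positive.*

*a) Let $E$ and $E'$ have rank at most $e$, and suppose that they and their duals are globally generated after twisting by $\mathcal O(a)$, $a\ge1$. If $t(Y)\ge(2ea/\varepsilon)^C$, then $E_{|Y}\cong E'_{|Y}$ if and only if $E\cong E'$. Moreover, every decomposition of $E_{|Y}$ as a direct sum comes from one of $E$.*

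*b) Let $X=G(k,n)$ and $t(Y)\ge(2/\varepsilon)^C$. Then $\mathcal Q_{|Y}$ and $\mathcal S_{|Y}$ are stable, and each has exactly $n+1$ independent sections. In particular, neither $Y$ nor its dual subvariety is a nontrivial projection from a larger Grassmannian.*

*Proof.* For a), apply Theorem 4.1 a) to the bundles of homomorphisms between $E$ and $E'$, and to their bundles of endomorphisms. Isomorphisms and idempotents then lift. For b), apply the theorem with $a=1$ to $\mathcal Q$ and $\mathcal S$, which are stable on $X$. ∎

*Remark.* The inequality $m>c$ is used in an essential way only in Lemma 2.5, where $c_c(\mathcal N)$ is evaluated on a divisor of $Y$. When $m=c$, a divisor has dimension $c-1$ and this class says nothing about it. The proof of Proposition 2.4 still works for smooth congruences in $G(1,n)$, since their self-intersection is at least a constant times $d^2$. To obtain Theorem 4.1 for them, what is missing is a bound on their tangencies as in Proposition 2.6.
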